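\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\GF}{GF}

\title{Matroids Do Not Inherit Determinantal Identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every identity that expands a product of two determinants gives a basis exchange property of representable matroids. The classical properties obtained in this way hold in all matroids, and the question of whether this always happens goes back to Rota. We show that it does not. A counterexample exists in rank four, and in no smaller rank. The failure occurs even for identities that swap a single pair of elements: for a natural family of these, containing the symmetric exchange property, we determine exactly which members hold in all matroids.

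We apply these results to a problem of Oki and Schwarcz, who asked for further classes of matroids in which the partitions into two bases support a harmonic function. Strongly base orderable matroids form such a class over the rationals. Base orderable, sparse paving and binary matroids do not.
\end{abstract}

\section{Introduction}
Let $\M$ be a matroid of rank $r$ whose ground set $E$ is the disjoint union of two bases $A$ and $B$.\footnote{Exchanges between two arbitrary bases reduce to this case by contracting $A\cap B$ and deleting the elements outside $A\cup B$. Terminology is collected in Section~\ref{sec:prelim}.} A set $Z\subseteq E$ is a \emph{block} if both $Z$ and $E\setminus Z$ are bases. For $U\subseteq A$ and $V\subseteq B$, the exchange $(U,V)$ is \emph{feasible} if $(A\setminus U)\cup V$ is a block. An exchange property asserts that at least one exchange from a prescribed list is feasible.

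Determinants are the traditional source of such properties. Fix an ordering of $E$. For a matrix $K$ with $r$ rows and columns indexed by $E$, and an $r$-element set $Z\subseteq E$, let
\[
\br{Z}=\sgn(Z)\cdot\det K[Z]\cdot\det K[E\setminus Z]\,,
\]
where $\sgn(Z)$ is the sign of the permutation that lists $Z$ and then $E\setminus Z$, each in increasing order. We regard $\br{Z}$ as a polynomial in the entries of $K$.

\begin{definition}
A \emph{determinantal identity} is an equation of polynomials $\br{A}=\sum_Z c(Z)\br{Z}$ with integer coefficients $c(Z)$. A matroid with block $A$ \emph{inherits} the identity if it has a block $Z$ with $c(Z)\neq0$.
\end{definition}

A matroid represented by a matrix over any field inherits every identity, since the left hand side is nonzero and so some term on the right must be nonzero. The Grassmann--Pl\"ucker relation gives the symmetric exchange property in this way, and the Laplace expansion gives the multiple exchange property. Both were proved for all matroids \cite{Brualdi,Brylawski,Greene73,Woodall}, as were further properties of the same origin \cite{Greene74,Kung78,OS}. The idea that determinantal identities should survive in matroids as exchange properties goes back to Rota; see Kung's survey \cite{Kung86}. For two bases, it takes the following form.

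\begin{question}\label{q:rota}
Does every matroid inherit every determinantal identity?
\end{question}

Oki and Schwarcz \cite{OS} recently gave a general method for producing such identities, and used it to find new exchange properties of representable matroids. A positive answer would extend every property that comes from an integer identity to all matroids at once.

Our main result is that the answer is negative, even if the identity only swaps one pair of elements at a time. Given $X\subseteq A$ and $Y\subseteq B$, call a pair $(x,y)\in A\times B$ \emph{crossing} if exactly one of $x$ and $y$ lies in $X\cup Y$. We will see that
\begin{equation}\label{eq:crossing}
(|X|-|Y|)\,\br{A}=\sum_{x\in A\setminus X,\ y\in Y}\br{A-x+y}\;-\sum_{x\in X,\ y\in B\setminus Y}\br{A-x+y}\,.
\end{equation}
Thus, if $|X|=|Y|+1$, then every representable matroid has a feasible crossing pair. In characteristic zero, $|X|>|Y|$ is enough. The case $|X|=1$, $Y=\emptyset$ is the symmetric exchange property. We determine exactly when the conclusion holds in all matroids.

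\begin{theorem}\label{thm:crossing}
Let $0\le q<p\le r$. The statement ``for all disjoint bases $A,B$ of a matroid of rank $r$, and all $X\subseteq A$ and $Y\subseteq B$ with $|X|=p$ and $|Y|=q$, some crossing pair is feasible'' is true if and only if one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item $q=0$ or $p=r$;
\item $(p,q)=(2,1)$ or $(p,q)=(r-1,r-2)$.
\end{enumerate}
In particular, for $(p,q,r)=(3,2,5)$, the equation \eqref{eq:crossing} is a determinantal identity that some matroid does not inherit.
\end{theorem}

If exchanges of two elements are allowed, there is a counterexample on eight elements, and this is best possible.

\begin{theorem}\label{thm:four}
Let $A=\{a_1,\dots,a_4\}$ and $B=\{b_1,\dots,b_4\}$, and consider the seven exchanges
\[
(a_3,b_3),\qquad (a_4,b_4),\qquad (\{a_3,a_4\},\{b_3,b_4\}),\qquad (\{a_i,a_4\},\{b_j,b_3\})\quad\text{for }i,j\in\{1,2\}\,.
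\]
There is a determinantal identity whose right hand side consists of exactly these seven terms. There is also a base orderable, sparse paving matroid with bases $A$ and $B$ in which none of the seven is feasible. For $r\le3$, every matroid inherits every determinantal identity.
\end{theorem}

We can measure the obstruction more finely. The \emph{order} of a block $A$ is the least positive integer $m$ such that $m\br{A}$ is an integer combination of the polynomials $\br{Z}$ over the non-blocks $Z$. The order is infinite if there is no such $m$. Thus $\M$ fails to inherit some identity for $A$ exactly when the order is one, and it violates some identity with rational coefficients exactly when the order is finite.

\begin{theorem}\label{thm:order}
For every $m\ge2$, there is a matroid of rank $m+2$ with a block of order exactly $m$. If $m$ is prime, this matroid is representable over $\GF(m)$. There is also a matroid of rank six that has blocks, all of which have order one.
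\end{theorem}

Our examples rule out a general transfer principle. They do not refute the particular exchange theorems that Oki and Schwarcz derive from their framework; each of those has to be examined on its own.

\subsection{Applications to Harmonic Functions}
The results of \cite{OS} rest on linear relations among the values $\br{Z}$.

\begin{definition}\label{def:harmonic}
A function $f$ from the $r$-element subsets of $E$ to an abelian group is \emph{harmonic} if
\begin{enumerate}[label=(H\arabic*)]
\item $\sum_{e\notin T}f(T+e)=0$ for every $T\subseteq E$ with $|T|=r-1$, and
\item $f(E\setminus Z)=(-1)^rf(Z)$ for every $Z$.
\end{enumerate}
We call $\M$ \emph{harmonic over a field} if some harmonic function with values in that field is nonzero exactly on the blocks.
\end{definition}

In characteristic zero, (H2) follows from (H1); see Lemma~\ref{lem:h2}. A matroid is harmonic over any field over which it is representable. Oki and Schwarcz \cite[Section~7]{OS} note that their exchange properties extend to all matroids that are harmonic over $\Q$, and ask for further classes of this kind. We decide this for several standard classes.

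\begin{theorem}\label{thm:harmonic}
Among matroids whose ground set is the disjoint union of two bases:
\begin{enumerate}[label=(\roman*)]
\item every strongly base orderable matroid is harmonic over $\Q$;
\item some base orderable, sparse paving matroid is harmonic over no field;
\item for every prime $p$, some $\GF(p)$-representable matroid is harmonic only over fields of characteristic $p$;
\item for some matroid, the zero function is the only harmonic function that vanishes on all non-blocks.
\end{enumerate}
\end{theorem}

The same arguments apply to White's bracket ring \cite{White}.

\begin{corollary}\label{cor:bracket}
In the bracket ring of a matroid, the product of the brackets of two bases can be zero. It can also have any prescribed finite additive order.
\end{corollary}

\subsection{Related literature}

\paragraph{Exchange properties from determinants.}
Brualdi \cite{Brualdi} proved the symmetric exchange property. The multiple exchange property is due to Brylawski \cite{Brylawski}, Greene \cite{Greene73} and Woodall \cite{Woodall}, and alternating exchanges were studied by Greene \cite{Greene74} and Kung \cite{Kung78}. The closest work to ours is that of Oki and Schwarcz \cite{OS}. They show that a system of coefficients gives an identity whenever it satisfies one linear condition for each bijection from $A$ to $B$. The use of harmonic functions to study exchanges is theirs, and we rely on this point of view throughout. In a different direction, Larson \cite{Larson} found a binary matroid whose blocks are not connected by symmetric exchanges. That statement concerns sequences of exchanges, and does not bear on Question~\ref{q:rota}.

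\paragraph{Brackets and representability.}
White \cite{White} showed that the representations of a matroid correspond to homomorphisms from its bracket ring to fields. Non-representability can therefore be certified by identities among brackets, known as final polynomials \cite{BS}. In general, these involve products of many brackets. Question~\ref{q:rota} concerns products of just two, and we are not aware of an earlier counterexample to it.

Two of our three constructions use known matroids. The matroid in Theorem~\ref{thm:four} is a relaxation of $P_8$, and appears among the non-representable matroids on eight elements \cite{BBFP,MR}. The matroids in Theorem~\ref{thm:order} are obtained from spikes, whose dependent transversals are well known to encode linear equations \cite{Oxley,Wu}. What we add is their behaviour with respect to exchanges.

\subsection{Overview of techniques}
An identity is violated when every term on its right hand side is a non-block. To make $Z$ a non-block, it suffices to make either $Z$ or its complement dependent. This choice is the freedom we use. In Theorem~\ref{thm:four}, we choose the sides so that the seven dependent sets are pairwise far apart, and they then define a sparse paving matroid.

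For $(p,q,r)=(3,2,5)$ in Theorem~\ref{thm:crossing}, there are too many crossing pairs for this to work. Instead, we exclude all but one of them by linear dependencies in a rational matrix. By \eqref{eq:crossing}, the last one is then feasible. However, the matrix is chosen so that the corresponding basis can be removed without violating the matroid axioms. For $(p,q)=(2,1)$, a closure argument shows that no counterexample exists.

For Theorem~\ref{thm:order}, we show that a harmonic function on the blocks of a spike is determined by an affine function on the cube $\{0,1\}^n$. Each dependent transversal forces this function to vanish at one point, and suitable points produce any desired torsion.

\section{Preliminaries}\label{sec:prelim}
We write $Z+e$ for $Z\cup\{e\}$, $Z-e$ for $Z\setminus\{e\}$, and $[n]$ for $\{1,\dots,n\}$. We follow Oxley \cite{Oxley} for matroid terminology. The closure operator is denoted by $\cl$. For a basis $A$ and $e\notin A$, the unique circuit in $A+e$ is $C(A,e)$. An element $a\in A$ belongs to it if and only if $A-a+e$ is a basis.

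If $(x,y)\in A\times B$ is feasible, we call $x$ and $y$ \emph{partners}. By the symmetric exchange property \cite{Brualdi}, every element has a partner. A matroid is \emph{base orderable} if for any two bases $B_1$ and $B_2$, there is a bijection $\sigma\colon B_1\setminus B_2\to B_2\setminus B_1$ such that $B_1-e+\sigma(e)$ and $B_2-\sigma(e)+e$ are bases for all $e$. It is \emph{strongly base orderable} if $\sigma$ can be chosen so that $(B_1\setminus U)\cup\sigma(U)$ is a basis for all $U\subseteq B_1\setminus B_2$.

We use three standard facts; see \cite{Oxley}.

\begin{fact}\label{fact:small}
Every matroid on at most seven elements is representable over some field.
\end{fact}

\begin{fact}\label{fact:paving}
Let $0<r<|E|$, and let $\mathcal C$ be a family of $r$-element subsets of $E$, any two of which share at most $r-2$ elements. Then the $r$-element sets outside $\mathcal C$ are the bases of a matroid. Such matroids are called \emph{sparse paving}.
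\end{fact}

The third fact is the existence of spikes. Let $n\ge3$, and let $E$ consist of two elements $h,t$ and $n$ disjoint \emph{legs} $L_i=\{a_i,b_i\}$. For $J\subseteq[n]$, let $T_J=\{b_i\mid i\in J\}\cup\{a_i\mid i\notin J\}$.

\begin{fact}\label{fact:spike}
Let $\K$ be a family of subsets of $[n]$, any two of which differ in at least two elements. Then there is a matroid $\Sp(\K)$ on $E$ whose bases are the $(n+1)$-element sets containing none of
\[
L_i+t\quad(i\in[n]),\qquad L_i\cup L_j\quad(i\ne j),\qquad T_J+h\quad(J\in\K)\,.
\]
\end{fact}

This matroid is a spike of rank $n+1$ with tip $t$, from which the other element of the leg of $h$ has been deleted. We let $\Sp_n$ denote the case $\K=\{\{1\},\dots,\{n\},[n]\}$. In $\Sp_n$, the sets $T_\emptyset+h$ and $T_{[n]}+t$ are disjoint bases.

The next two lemmas are standard, and we include their proofs for completeness. First note that applying (H1) to the complement of a set $D$, and then (H2), shows that every harmonic function satisfies
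\begin{equation}\label{eq:up}
\sum_{e\in D}f(D-e)=0\qquad\text{for every }D\subseteq E\text{ with }|D|=r+1\,.
\end{equation}

\begin{lemma}\label{lem:plucker}
The function $Z\mapsto\br{Z}$ is harmonic.
\end{lemma}
\begin{proof}
The value $\br{Z}$ does not change if we list $Z$ and $E\setminus Z$ in other orders, provided that the same orders are used in the sign and in the determinants. Moving $r$ elements past $r$ others has sign $(-1)^r$, which gives (H2). For (H1), let $D=E\setminus T=\{d_0,\dots,d_r\}$, and let $K_i$ be the column of $d_i$. Up to a sign independent of $i$,
\[
\br{T+d_i}=(-1)^i\det(K[T],K_i)\det K[D-d_i]\,.
\]
These terms sum to zero, since $\sum_i(-1)^i\det K[D-d_i]\cdot K_i=0$ by Cramer's rule.
\end{proof}

\begin{lemma}\label{lem:h2}
For functions with values in a field of characteristic zero, (H1) implies (H2).
\end{lemma}
\begin{proof}
Let $g(T)=\sum_{Z\supseteq T}f(Z)$. We have $(r-|T|)g(T)=\sum_{e\notin T}g(T+e)$. Starting from (H1), downward induction gives $g(T)=0$ whenever $|T|<r$. The only $r$-element set disjoint from $Z$ is its complement. Hence, by inclusion--exclusion, $f(E\setminus Z)=\sum_{T\subseteq Z}(-1)^{|T|}g(T)=(-1)^rf(Z)$.
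\end{proof}

\section{Proof of the Crossing Theorem}\label{sec:crossing}
We first verify \eqref{eq:crossing}. For $x\in A$, (H1) with $T=A-x$ gives $\br{A}+\sum_{y\in B}\br{A-x+y}=0$. For $y\in B$, \eqref{eq:up} with $D=A+y$ gives $\br{A}+\sum_{x\in A}\br{A-x+y}=0$. Sum the first equation over $X$, and subtract the sum of the second over $Y$. The terms with $x\in X$ and $y\in Y$ cancel, and \eqref{eq:crossing} remains.

\subsection{A case that holds in all matroids}

\begin{lemma}\label{lem:twoone}
If $|X|=2$ and $|Y|=1$, then some crossing pair is feasible.
\end{lemma}
\begin{proof}
Let $X=\{x_1,x_2\}$ and $Y=\{y\}$, and suppose that no crossing pair is feasible. Then $y$ is the only partner of $x_1$ and of $x_2$, and $y$ has no other partners. Define
\[
P=C(B,x_1)\setminus\{x_1,y\},\qquad Q=C(A,y)\setminus\{y,x_1,x_2\},\qquad F=\cl(P\cup Q)\,.
\]

We show that $F\subseteq\cl(A-x_1)\cap\cl(B-y)$. Clearly $P\subseteq B-y$ and $Q\subseteq A-x_1$. If $z\in P$, then $B-z+x_1$ is a basis. Since $z$ is not a partner of $x_1$, the set $A-x_1+z$ is not a basis, so $z\in\cl(A-x_1)$. Similarly, if $z\in Q$, then $A-z+y$ is a basis and $z$ is not a partner of $y$, so $z\in\cl(B-y)$.

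Since $y\in C(B,x_1)$, we have $y\in\cl(P+x_1)$. Since $x_2\in C(A,y)$, we have $x_2\in\cl(Q+x_1+y)$. Therefore $x_2\in\cl(F+x_1)$. On the other hand, $B-y+x_2$ is a basis, so $x_2\notin F$. The exchange axiom for closures now gives $x_1\in\cl(F+x_2)\subseteq\cl(A-x_1)$. This contradicts the independence of $A$.
\end{proof}

\subsection{The counterexamples}
We use the reverse of the familiar relaxation of a circuit-hyperplane.

\begin{lemma}\label{lem:tighten}
Let $Z$ be a basis of a matroid with at least two bases. Suppose that $Z-z+e$ is a basis for all $z\in Z$ and $e\notin Z$. Then the bases other than $Z$ are the bases of a matroid.
\end{lemma}
\begin{proof}
Let $B_1,B_2\ne Z$ be bases, and let $x\in B_1\setminus B_2$. Some $z\in B_2\setminus B_1$ makes $B_1-x+z$ a basis, and we are done unless this basis is $Z$. In that case, take $e\in B_2\setminus Z$. Then $e\ne x$, and hence $e\notin B_1$. The set $B_1-x+e=Z-z+e$ is a basis different from $Z$.
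\end{proof}

\begin{lemma}\label{lem:threetwo}
For $(p,q,r)=(3,2,5)$, there is an example with no feasible crossing pair.
\end{lemma}
\begin{proof}
Let $A=\{x_1,x_2,x_3,u,v\}$ be a basis of $\Q^5$, and let $B=\{y_1,y_2,z_1,z_2,z_3\}$, where
\begin{gather*}
y_1=x_1+x_2+x_3-2v,\qquad y_2=x_1+x_2+x_3-u-v,\\
z_1=x_1-2u+v,\qquad z_2=x_2-2u+v,\qquad z_3=x_3+3u-4v\,.
\end{gather*}
Let $\N$ be the matroid of these ten vectors. The set $B$ is a basis, because
\begin{gather*}
u=y_1-z_1-z_2-z_3,\qquad v=y_2-z_1-z_2-z_3,\\
x_1=2y_1-y_2-z_2-z_3,\qquad x_2=2y_1-y_2-z_1-z_3,\qquad x_3=-3y_1+4y_2-z_1-z_2\,.
\end{gather*}
Take $X=\{x_1,x_2,x_3\}$ and $Y=\{y_1,y_2\}$. The crossing pairs are the nine pairs $(x_i,z_k)$ and the four pairs in $\{u,v\}\times\{y_1,y_2\}$. The zero coefficients above show that the following sets are dependent:
\[
A-x_i+z_k\ \ (i\ne k),\qquad B-z_k+x_k,\qquad A-u+y_1,\qquad B-y_2+u,\qquad B-y_1+v\,.
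\]
This excludes every crossing pair except $(v,y_2)$.

Let $Z=A-v+y_2$. This is a basis, and the five vectors outside it are
\begin{align*}
v&=x_1+x_2+x_3-u-y_2, & y_1&=-x_1-x_2-x_3+2u+2y_2,\\
z_1&=2x_1+x_2+x_3-3u-y_2, & z_2&=x_1+2x_2+x_3-3u-y_2,\\
z_3&=-4x_1-4x_2-3x_3+7u+4y_2\,.
\end{align*}
All coefficients are nonzero, so Lemma~\ref{lem:tighten} applies. Removing $Z$ from the bases of $\N$ gives a matroid in which $A$ and $B$ are bases and no crossing pair is feasible.
\end{proof}

\begin{lemma}\label{lem:star}
For $n\ge3$ and $(p,q,r)=(n,1,n+1)$, there is an example with no feasible crossing pair.
\end{lemma}
\begin{proof}
In $\Sp_n$, take $A=T_\emptyset+h$, $B=T_{[n]}+t$, $X=T_\emptyset$ and $Y=\{t\}$. The crossing pairs are $(h,t)$ and the pairs $(a_i,b_j)$. The set $B-t+h=T_{[n]}+h$ is dependent, and so is $A-a_i+b_i=T_{\{i\}}+h$. For $i\ne j$, the set $B-b_j+a_i$ contains $L_i+t$, and is dependent as well.
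\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crossing}]
If $q=0$, any element of $X$ forms a crossing pair with a partner of it. If $p=r$, the same holds for any element of $B\setminus Y$. The case $(p,q)=(2,1)$ is Lemma~\ref{lem:twoone}. The case $(p,q)=(r-1,r-2)$ follows by interchanging the two bases and applying that lemma to $B\setminus Y$ and $A\setminus X$; this does not change which pairs are crossing.

For the converse, take any example, and form its direct sum with a pair of parallel elements. Put one new element into $A$ and the other into $B$. The only new feasible pair consists of the two new elements. We may add both of them to $X\cup Y$, or neither. Thus an example for $(p,q,r)$ gives examples for $(p+1,q+1,r+1)$ and for $(p,q,r+1)$.

Now suppose that neither (i) nor (ii) holds. If $p-q=1$, then $q\ge2$ and $r-p\ge2$, and we reach $(p,q,r)$ from Lemma~\ref{lem:threetwo}. If $p-q\ge2$, then $q\ge1$ and $r-p\ge1$, and we reach it from Lemma~\ref{lem:star} with $n=p-q+1$.
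\end{proof}

\section{The Smallest Counterexample}\label{sec:four}
We now prove Theorem~\ref{thm:four}. Partition $E=A\cup B$ into the pairs
\[
E_1=\{a_1,a_2\},\qquad E_2=\{a_3,b_3\},\qquad E_3=\{b_1,b_2\},\qquad E_4=\{a_4,b_4\}\,.
\]
The \emph{type} of a set is the sequence of the sizes of its intersections with $E_1,\dots,E_4$. For a function $f$, let $F_\tau$ be the sum of $f$ over the sets of type $\tau$.

\begin{lemma}\label{lem:eight}
Every harmonic function satisfies $F_{2101}=F_{1210}$.
\end{lemma}
\begin{proof}
Sum (H1) over all sets $T$ of type $2100$, and do the same for the types $1200$, $2010$ and $0201$. This gives
\begin{align*}
2F_{2200}+F_{2110}+F_{2101}&=0, & 2F_{2200}+F_{1210}+F_{1201}&=0,\\
2F_{2020}+F_{2110}+F_{2011}&=0, & 2F_{0202}+F_{1201}+F_{0211}&=0\,.
\end{align*}
By (H2), $F_{2020}=F_{0202}$ and $F_{2011}=F_{0211}$. The second row therefore shows that $F_{2110}=F_{1201}$. The first row then gives the statement.
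\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
The four sets of type $2101$ are $A$ and the results of the first three exchanges. The four sets of type $1210$ are the results of the other four. Lemmas~\ref{lem:plucker} and \ref{lem:eight} thus give the required identity, with all seven coefficients equal to $\pm1$.

For each exchange, we select one of the two sets that it produces:
\[
\begin{array}{l|l}
\text{exchange} & \text{selected set}\\ \hline
(a_3,b_3) & C_1=\{a_3,b_1,b_2,b_4\}\\
(a_4,b_4) & C_2=\{a_4,b_1,b_2,b_3\}\\
(\{a_3,a_4\},\{b_3,b_4\}) & C_3=\{a_1,a_2,b_3,b_4\}\\
(\{a_2,a_4\},\{b_2,b_3\}) & C_4=\{a_1,a_3,b_2,b_3\}\\
(\{a_1,a_4\},\{b_1,b_3\}) & C_5=\{a_2,a_3,b_1,b_3\}\\
(\{a_1,a_4\},\{b_2,b_3\}) & C_6=\{a_1,a_4,b_1,b_4\}\\
(\{a_2,a_4\},\{b_1,b_3\}) & C_7=\{a_2,a_4,b_2,b_4\}
\end{array}
\]
Any two selected sets share at most two elements. By Fact~\ref{fact:paving}, they are the only dependent four-element sets of a sparse paving matroid $\M$ of rank four. In $\M$, the sets $A$ and $B$ are bases, and none of the seven exchanges is feasible.

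\begin{claim}
$\M$ is base orderable.
\end{claim}
\begin{proof}
Let $B_1$ and $B_2$ be bases, and let $d=|B_1\setminus B_2|$. Join $x\in B_1\setminus B_2$ to $y\in B_2\setminus B_1$ if both $B_1-x+y$ and $B_2-y+x$ are bases. We need a perfect matching in this bipartite graph. Otherwise, Hall's theorem gives sets $P\subseteq B_1\setminus B_2$ and $Q\subseteq B_2\setminus B_1$ with $|P|+|Q|=d+1$ and no edge between them.

No vertex is isolated, so $|P|,|Q|\le d-1$. No two sets $C_i$ share three elements, so each vertex has at most one non-neighbour on account of $B_1$, and at most one on account of $B_2$. Hence $|P|,|Q|\le2$. These bounds force $d=3$ and $|P|=|Q|=2$.

The four non-edges between $P$ and $Q$ give four distinct sets $C_i$. All of them contain the element of $B_1\cap B_2$, and avoid the element outside $B_1\cup B_2$. However, each $a_j$ lies in only three of the sets $C_i$, while each $b_j$ lies in four sets whose union is $E$. This is a contradiction.
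\end{proof}

Finally, if $r\le3$, then $|E|\le6$. The matroid is representable by Fact~\ref{fact:small}, and so it inherits every identity.
\end{proof}

\section{Blocks of Prescribed Order}\label{sec:order}
We now prove Theorem~\ref{thm:order}. Upper bounds on the order come from the following observation.

\begin{lemma}\label{lem:universal}
Suppose that $mf(A)=0$ for every harmonic function $f$ that vanishes on all non-blocks. Then the order of $A$ is at most $m$.
\end{lemma}
\begin{proof}
Consider the additive group of integer polynomials in the entries of $K$, modulo the subgroup generated by the $\br{Z}$ over the non-blocks $Z$. The image of $Z\mapsto\br{Z}$ in this group is harmonic and vanishes on all non-blocks.
\end{proof}

\begin{lemma}\label{lem:affine}
Suppose that $\K$ contains all singletons and does not contain $\emptyset$. Let $A=T_\emptyset+h$, and let $f$ be a harmonic function that vanishes on all non-blocks of $\Sp(\K)$. Then
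\[
(-1)^{|J|}f(T_J+h)=(1-|J|)f(A)\qquad\forall J\subseteq[n]\,.
\]
Moreover, if $f(A)=0$, then $f$ is identically zero.
\end{lemma}
\begin{proof}
Let $\alpha(J)=f(T_J+h)$. For $i\notin J$, let $\beta_i(J)=f((T_J\setminus L_i)+h+t)$. We repeatedly use that $f(Z)=0$ if $Z$ or its complement contains $t$ and a whole leg.

Apply (H1) to $(T_J\setminus L_i)+h$. If we add the missing element of a leg other than $L_i$, then the complement contains $L_i+t$. Only $a_i$, $b_i$ and $t$ contribute, and therefore
\begin{equation}\label{eq:alpha}
\alpha(J)+\alpha(J+i)+\beta_i(J)=0\,.
\end{equation}

Next, take distinct $i,j\notin J$, and apply \eqref{eq:up} to $((T_J\setminus L_i)\cup L_j)+h+t$. If we remove $t$, then the complement contains $L_i+t$. If we remove any other element outside $L_j$, then the set itself contains $L_j+t$. Only $a_j$ and $b_j$ contribute, and therefore
\begin{equation}\label{eq:beta}
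\beta_i(J)+\beta_i(J+j)=0\,.
\end{equation}

Let $\varphi(J)=(-1)^{|J|}\alpha(J)$. By \eqref{eq:alpha} and \eqref{eq:beta},
\[
\varphi(J+i+j)-\varphi(J+j)=\varphi(J+i)-\varphi(J)\,.
\]
Thus the increment $\varphi(J+i)-\varphi(J)$ does not depend on $J$. Since $\{i\}\in\K$, we have $\varphi(\{i\})=0$, so this increment equals $-\varphi(\emptyset)=-f(A)$. The formula follows.

If $f(A)=0$, then all values of $\alpha$ are zero, and by \eqref{eq:alpha} so are all values of each $\beta_i$. A block containing $t$ contains no whole leg. Hence it is either the complement of some $T_J+h$, or of the form $(T_J\setminus L_i)+h+t$. By (H2), $f$ vanishes on all blocks.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Let $n=m+1$, and consider the block $A=T_\emptyset+h$ of $\Sp_n$. Since $T_{[n]}+h$ is dependent, Lemma~\ref{lem:affine} with $J=[n]$ gives $mf(A)=0$. By Lemma~\ref{lem:universal}, the order is at most $m$.

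For the lower bound, let $e_0,\dots,e_n$ be the unit vectors, and let $K$ be the integer matrix with columns
\[
t=e_0,\qquad a_i=e_i,\qquad b_i=e_0+e_i,\qquad h=e_0+e_1+\dots+e_n\,.
\]
A maximal minor of $K$ is zero if its columns include $L_i+t$ or $L_i\cup L_j$. The minor of $T_J+h$ is $\pm(1-|J|)$, which is divisible by $m$ when $|J|\in\{1,n\}$. Hence $\br{Z}\equiv0\pmod m$ at $K$ for every non-block $Z$, while $\br{A}=\pm1$. So the order is divisible by $m$, and equals $m$.

Suppose that $m$ is prime. Then $1-|J|$ is divisible by $m$ only if $|J|\in\{1,n\}$. Any basis of $\Sp_n$ not of the form $T_J+h$ contains either $t$ or exactly one whole leg, so its columns generate $e_0$ over the integers. It also meets all $n$ legs, or meets $n-1$ legs and contains $h$. In both cases its columns generate all unit vectors, and its minor is $\pm1$. Thus $K$ represents $\Sp_n$ over $\GF(m)$.

For the last statement, let $n=5$, and let $\K$ consist of the five singletons, $\{1,2,3\}$ and $\{2,3,4,5\}$. Any two of these sets differ in at least two elements, and $A=T_\emptyset+h$ is a block of $\Sp(\K)$. Lemma~\ref{lem:affine} gives $2f(A)=3f(A)=0$. Therefore $f(A)=0$, and $f$ is identically zero. By Lemma~\ref{lem:universal}, every block has order one.
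\end{proof}

\section{Applications to Harmonic Functions and Brackets}

\begin{proof}[Proof of Theorem~\ref{thm:harmonic}]
For (i), fix a block $Z$, and let $\sigma\colon Z\to E\setminus Z$ be a bijection given by strong base orderability. For $U\subseteq Z$, let $Z_U=(Z\setminus U)\cup\sigma(U)$. The complement of $Z_U$ is $Z_{Z\setminus U}$, so each $Z_U$ is a block. Define $f_Z(Z_U)=(-1)^{|U|}$, and let $f_Z$ be zero elsewhere. An $(r-1)$-element set lies either in no $Z_U$, or in exactly two with opposite signs. Hence $f_Z$ is harmonic. It vanishes on the non-blocks, and $f_Z(Z)=1$. A generic rational combination of the functions $f_Z$ is nonzero exactly on the blocks.

For (ii), take the matroid of Theorem~\ref{thm:four}. By Lemma~\ref{lem:eight}, a harmonic function that vanishes on its non-blocks also vanishes on the block $A$.

For (iii), take $\Sp_{p+1}$, which is representable over $\GF(p)$. We showed in Section~\ref{sec:order} that $pf(A)=0$ for every harmonic $f$ that vanishes on its non-blocks. So $f(A)\ne0$ is only possible in characteristic $p$.

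Part (iv) was shown at the end of the proof of Theorem~\ref{thm:order}.
\end{proof}

The \emph{bracket ring} of $\M$ is the commutative ring generated by alternating symbols $[Z]$ for the ordered $r$-tuples $Z$, subject to the Grassmann--Pl\"ucker relations and to $[Z]=0$ for every non-basis $Z$ \cite{White}.

\begin{proof}[Proof of Corollary~\ref{cor:bracket}]
The function $Z\mapsto\sgn(Z)[Z][E\setminus Z]$ vanishes on the non-blocks. It satisfies (H1) by the Grassmann--Pl\"ucker relations, and (H2) by commutativity. Hence $[A][B]=0$ for the matroid of Theorem~\ref{thm:four}, and $m[A][B]=0$ for $\Sp_{m+1}$. In the second case, the maximal minors of the matrix $K$ in Section~\ref{sec:order} define a ring homomorphism to the integers modulo $m$. It sends $[A][B]$ to $\pm1$, so the additive order of $[A][B]$ is exactly $m$.
\end{proof}

\end{document}
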